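\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}

\title{Stochastic Background of Relic Scalar Gravitational Waves quenched by viable $f(R)$-Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Relic scalar gravitational waves are usually propagated with linear equations. In the $f(R)$ dark energy models that pass Solar System tests, this fails at high redshift for any detectable amplitude. We study the nonlinear problem for the Hu--Sawicki and Starobinsky models with exponents $n,p\geq1$. The Cassini bound and the absence of curvature singularities imply $h_{100}^2\Omega_{sgw}<1.4\times10^{-34}K+1.5\times10^{-30}K^2(f_0/{\rm Hz})^2$ for any spectrum. Here $f_0$ is the rms frequency, and the shape factor $K$ is at most one for log-concave statistics. At LISA frequencies this is 22 orders of magnitude below the linear inflationary limit. If an $R^2$ term removes the singularity, the waves bounce on a steep wall. We solve the bounce exactly in the rigid-wall limit. To leading order in the rarity of bounces, a peaked Gaussian background then obeys a law of dry friction, $d\sqrt{\Omega_{sgw}}/d\eta=-(3\sqrt\pi/8)\,\Omega_mH_0$, which depends neither on the frequency nor on the model parameters. No such background of detectable strength crosses the radiation era with its spectrum intact.
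\end{abstract}

\section{Introduction}

Corrections to the Einstein--Hilbert action are expected from quantum effects at high curvature, and they have been invoked at low curvature to explain the cosmic acceleration. The simplest possibility is a nonlinear function $f(R)$ of the Ricci scalar. Such a theory contains a scalar field, which has to be hidden in the Solar System and which gives gravitational waves (GWs) a third polarization. A relic background of these scalar waves would test the same function at a very different epoch.

De Laurentis and Capozziello \cite{DC}, building on \cite{CCD,CDNO}, compared the two tests for the models of Hu and Sawicki \cite{HS} and of Starobinsky \cite{Star}. They used the linear inflationary spectrum, for which
\begin{equation}
h_{100}^2\Omega_{sgw}<2.3\times10^{-12},\qquad
\Phi_c(1\,{\rm mHz})<2\times10^{-21},
\label{old}
\end{equation}
where $\Phi_c$ is the characteristic strain. They found three sets of parameters compatible with both (\ref{old}) and the post-Newtonian (PPN) limits, and they suggested that LISA might see the signal.

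Later work included the dependence of the scalar mass on the density and followed the waves through galactic halos \cite{YLG,LLM,IS}. Katsuragawa et al. \cite{KNIC} showed that the atmosphere shields ground-based detectors from linear scalar waves, and recommended observations from space. Direct searches have found no scalar background \cite{LVK}. The radiation content of the Universe gives $h_{100}^2\Omega_{sgw}\lesssim1.7\times10^{-6}$ \cite{Planck}.

The results closest to ours concern the homogeneous mode. Starobinsky \cite{Star} noticed that its oscillations grow towards the past, and that they are negligible today if they have always been linear. Large oscillations reach a curvature singularity \cite{Frolov,AB}, which an $R^2$ term turns into a bounce \cite{ABS}. Erickcek et al. \cite{EBBH} showed that the bounce of a homogeneous chameleon field excites very energetic quanta. To our knowledge, the corresponding problem for a random field of waves has not been treated. Demanding linearity does not settle it, since this only marks where the linear equations stop being valid.

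The purpose of this paper is to constrain the relic background without that demand. In Sec.~2 we write the field equation, and in Sec.~3 we solve the bounce of a wave trough. In Sec.~4 we derive an inequality for the models without the $R^2$ term and a damping law for the models with it. Both are combined with the PPN bound in Sec.~5.

\section{Extended Gravity at high curvature}

We set $c=1$ and $\kappa=8\pi G$, and consider
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{f(R)}{2\kappa}+{\cal L}_m\right].
\end{equation}
The trace of the field equations is $3\Box f'=2f-Rf'-\kappa\rho$, where $\rho$ is the density of nonrelativistic matter. The scalar wave is the fluctuation of
\begin{equation}
u=1-f'(R).
\end{equation}
We treat $u$ as a classical field on a flat Friedmann background with homogeneous matter. We assume $|u|\ll1$ and drop corrections of relative order $u$. The trace equation becomes
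\begin{equation}
\ddot u+3H\dot u-\frac{\nabla^2u}{a^2}=J(u)-F,
\label{KG}
\end{equation}
where
\begin{equation}
J=\frac{2f-Rf'}{3},\qquad F=\frac{\kappa\rho}{3}=\frac{F_0}{a^3},\qquad F_0=\Omega_mH_0^2 .
\end{equation}
The function $J\simeq R/3$ will not be linearized, because a very small change of $u$ can change $R$ by many orders of magnitude.

The models studied in \cite{DC} are
\begin{align}
f_{HS}&=R-\lambda R_c\frac{(R/R_c)^{2n}}{(R/R_c)^{2n}+1},\label{HS}\\
f_S&=R+\lambda R_c\left[\left(1+R^2/R_c^2\right)^{-p}-1\right],\label{St}
\end{align}
with $R_c$ at most of the order of the present curvature. We take $n,p\geq1$, which includes all the parameter sets of \cite{DC}. Let $N=2n$ or $2p$. For $R\gg R_c$ both models give $u=N\lambda(R_c/R)^{N+1}$, so that
\begin{equation}
J=F\left(\frac{u}{u_*}\right)^{-\alpha},\qquad
\alpha=\frac1{N+1}\leq\frac13,\qquad u_*\propto a^{3/\alpha}.
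\label{power}
\end{equation}
Here $u_*$ is the equilibrium value, defined by $J(u_*)=F$. Matter pushes the field towards $u=0$, where $R$ diverges. A regular solution must have $u>0$.

The usual remedy for the singularity is to add $R^2/6M^2$ to $f$ \cite{Star,ABS}. Laboratory tests require $M\gtrsim10^{-3}$~eV (see \cite{KNIC}). Negative values of $u$ are then allowed, with $J\simeq-M^2u$, and the singularity is replaced by a steep wall. We speak of \emph{uncorrected} and \emph{corrected} models. We define the thickness $\epsilon$ of the wall by $J(\epsilon)=F/100$, so that $J$ is negligible for $u>\epsilon$.

\section{Scalar gravitational waves beyond the linear regime}

Consider, in a corrected model, a trough of a free wave that would pass below $u=0$ by a depth $d$. We shall see that the troughs relevant to an isotropic background have the form
\begin{equation}
u_{in}=-d+\frac A2\left(t^2+\frac{r^2}{3}\right),
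\label{trough}
\end{equation}
which solves the free wave equation. The duration of the trough is of order $\ell=\sqrt{2d/A}\ll H^{-1}$. We suppose that
\begin{equation}
\epsilon\ll d,\qquad M\ell\gg1,\qquad F\ll A .
\label{rigid}
\end{equation}

The field is then free except in a thin layer around the surface on which it meets the wall. Where this surface is spacelike, Eq.~(\ref{KG}) reduces within the layer to $\partial_n^2u=J(u)$, with $\partial_n$ the normal derivative. The first integral of this equation shows that $\partial_nu$ is reversed, whatever the shape of $J$. This is the elastic law for a string that strikes an obstacle \cite{Sch}. For a string and a plane obstacle, the convergence of a steep wall to this limit is proved in \cite{BS}.

We measure $u$ in units of $d$, and $t,r$ in units of $\ell$. The incoming field is
\begin{equation}
U=t^2+\frac{r^2}{3}-1=\frac{g(t+r)-g(t-r)}{r},\qquad
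g(q)=\frac{(q-1)^2(q+2)}{6}.
\end{equation}
Let $\psi(q)=g(q)$ for $-2\leq q\leq1$, and $\psi=0$ otherwise. The bounce is given by
\begin{equation}
u=\begin{cases}|U|, & t+r\leq1,\\[2pt]
U+2\psi(t-r)/r, & t+r\geq1 .\end{cases}
\label{bounce}
\end{equation}
This is verified in three steps.
\begin{itemize}
\item In the region $t+r<1$, $U$ vanishes only on the cap $t=-\sqrt{1-r^2/3}$, $r<3/2$. There $\dot U^2-(\partial_rU)^2=4-16r^2/9>0$. The cap is therefore spacelike, and $|U|$ obeys the reflection law on it.
\item Since $g(1)=0$, the two expressions agree on $t+r=1$. This surface is characteristic, and on each side $ru$ is a function of $t+r$ plus a function of $t-r$. Hence the surface carries no source. There is none at $r=0$ either, because $u$ is bounded there.
\item For $t+r\geq1$ we have $g(t+r)\geq0$. If $t-r\leq1$, then $ru=g(t+r)+|g(t-r)|\geq0$. If $t-r>1$, then $ru=g(t+r)-g(t-r)\geq0$, because $g$ increases beyond $q=1$. Thus there is no second bounce.
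\end{itemize}

The wall force is $J=2[\dot U^2-(\partial_rU)^2]\,\delta(U)$, restricted to the cap. It produces an outgoing pulse ${\cal S}(t-r)/4\pi r$ with ${\cal S}=8\pi\psi$. Restoring the units, the total impulse and the energy of the pulse are
\begin{align}
Q&=\int J\,d^4x=8\pi d\,\ell^2\int\psi\,dq=9\pi\,d\,\ell^2,\label{Q}\\
E&=4\pi d^2\ell\int_{-2}^1(q^2-1)^2dq=\frac{72\pi}{5}\,d^2\ell ,\label{E}
\end{align}
where the energy density is normalized as $(\dot u^2+|\nabla u|^2)/2$. The energy taken from the incoming wave can be computed independently:
\begin{equation}
-\int J\,\dot u_{in}\,d^4x=8\pi d^2\ell\int_0^{3/2}\left(4-\frac{16r^2}{9}\right)r^2dr=\frac{72\pi}{5}\,d^2\ell .
\label{work}
\end{equation}
The two agree, as they must for an elastic wall.

\section{Stochastic background of nonlinear scalar GWs}

We assume that the background is statistically homogeneous, and stationary over times short compared with $H^{-1}$. Let $\bar u$ and $\sigma^2$ be the mean and the variance of $u$. We define the comoving rms wave number $k$ and the corresponding present frequency $f_0$ by
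\begin{equation}
k^2=(2\pi f_0)^2=\langle|\nabla u|^2\rangle/\sigma^2 .
\end{equation}
The canonically normalized field is $\sqrt{3/2\kappa}\,u$. If ${\cal E}$ denotes $a^4$ times the energy density in the normalization of Sec.~3, the total density parameter today is
\begin{equation}
\Omega_{sgw}=\frac{\cal E}{2H_0^2}.
\label{Omega}
\end{equation}
For the strain we keep the convention of \cite{DC},
\begin{equation}
\Phi_c=1.26\times10^{-18}\left(\frac{1\,{\rm Hz}}{f_0}\right)\sqrt{h_{100}^2\Omega_{sgw}} .
\end{equation}
For relativistic waves this is $\sqrt3$ times the present value of $\sigma$.

The average of the left-hand side of Eq.~(\ref{KG}) is of order $H^2\bar u$, which is negligible compared with $F$ at the epochs we use. Therefore
\begin{equation}
\langle J\rangle=F .
\label{sum}
\end{equation}
Both of our results rest on this balance.

\medskip
\noindent\emph{Uncorrected models.} Let $1/w$ be the maximum of the one-point probability density of $u$, and define the shape factor
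\begin{equation}
K=\sigma/w .
\end{equation}
Every log-concave distribution has $K\leq1$ \cite{BC}. This covers uniform and exponential distributions, and a Gaussian truncated at any level. A large $K$ means that the distribution has a spike much narrower than $\sigma$. We leave $K$ arbitrary and make no assumption on the spectrum.

A regular solution has $u>0$, and $J$ decreases with $u$. Among the densities bounded by $1/w$, the moments of $J$ are thus largest for the uniform density on $(0,w)$. From (\ref{power}),
\begin{equation}
\langle J^j\rangle\leq\frac1w\int_0^wJ^j\,du=\frac{F^j}{1-j\alpha}\left(\frac{u_*}{w}\right)^{j\alpha},\qquad j=1,2 .
\label{moments}
\end{equation}
The case $j=1$ and Eq.~(\ref{sum}) give $w\leq(1-\alpha)^{-1/\alpha}u_*$. Since $\alpha\leq1/3$,
\begin{equation}
\sigma\leq\frac{27}{8}Ku_* .
\label{sigma}
\end{equation}
Next let $B=\langle(u-u_*)(F-J)\rangle$. By (\ref{sum}), $B=-\langle(u-\bar u)J\rangle$. The Schwarz inequality and the case $j=2$ give
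\begin{equation}
B\leq\frac{KFu_*}{\sqrt{1-2\alpha}}\left(\frac{w}{u_*}\right)^{1-\alpha}<5KFu_* ,
\label{B}
\end{equation}
where we used $(w/u_*)^{1-\alpha}\leq(1+1/N)^N<e$ and $\sqrt3\,e<5$.

These inequalities hold at one epoch, and we now carry them to the present. Put $\chi=a(u-u_*)$ and $L=au_*$. In conformal time $\eta$, Eq.~(\ref{KG}) reads
\begin{equation}
\partial_\eta^2\chi-\nabla^2\chi+F_0W'(\chi/L)=0,\qquad
W(\xi)=\int_0^\xi\left[1-(1+y)^{-\alpha}\right]dy .
\label{chi}
\end{equation}
Two terms have been omitted. The term $\chi\,\partial_\eta^2a/a$ changes the potential by a relative amount of order $u$. The term containing the derivatives of $u_*$ is removed by taking for $u_*$ the slowly varying homogeneous solution, which is a relative change of order $u_*$. The energy is
\begin{equation}
{\cal E}=\tfrac12\left\langle(\partial_\eta\chi)^2+|\nabla\chi|^2\right\rangle+F_0L\,\langle W(\xi)\rangle,\qquad \xi=\chi/L .
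\end{equation}
The function $W$ is convex and $W(0)=0$, so $W\leq\xi W'$. Since $L$ grows, at any amplitude
\begin{equation}
\frac{d{\cal E}}{d\eta}=F_0\frac{dL}{d\eta}\,\langle W-\xi W'\rangle\leq0 .
\label{mono}
\end{equation}

The power law (\ref{power}) receives corrections at $z\lesssim10$. By then the waves are linear, because $\langle W\rangle\leq{\cal E}/F_0L$ and $L$ grows at least as $a^{10}$. A linear mode of wave number $k'\gg aH$ contributes to ${\cal E}$ in proportion to $\sqrt{k'^2+a^2m^2}$, where $m$ is the scalar mass. Since $am$ is smaller today than at $z=10$, this last stage does not raise ${\cal E}$.

Finally, multiply (\ref{chi}) by $\chi$ and average. Stationarity gives the virial relation $\langle(\partial_\eta\chi)^2\rangle=\langle|\nabla\chi|^2\rangle+a^4B$. Moreover $F_0L\langle W\rangle\leq F_0L\langle\xi W'\rangle=a^4B$. Hence ${\cal E}\leq k^2a^2\sigma^2+\frac32a^4B$. With (\ref{sigma}), (\ref{B}) and (\ref{mono}) we obtain our first result,
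\begin{equation}
\Omega_{sgw}\leq\frac12\left(\frac{27}{8}\,\frac{Kk}{H_0}\,au_*\right)^2+\frac{15}{4}K\,\Omega_m\,au_* .
\label{first}
\end{equation}
The left-hand side is the present density. The right-hand side can be evaluated at any early epoch at which the background already exists.

\medskip
\noindent\emph{Corrected models.} Now (\ref{moments}) fails, because the wall can supply any force. A background with $\sigma\gg\epsilon$ becomes possible. Its mean moves away from the wall to $\bar u=\nu\sigma$, and rare troughs supply the average force (\ref{sum}). We compute the effect of these troughs to leading order in $1/\nu$, treating them as independent events.

Let $v=u-\bar u$ be an isotropic Gaussian field of free waves, with $\omega=k/a$ and $s^2=\langle\dot v^2\rangle=\sigma^2\omega^2$. We take the spectrum to be peaked, meaning that its higher frequency moments are of the order of the corresponding powers of $\omega$. In local physical coordinates the covariance of $\partial_\mu v$ is
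\begin{equation}
C=s^2\,{\rm diag}\left(1,\tfrac13,\tfrac13,\tfrac13\right).
\end{equation}
We follow the standard theory of high peaks \cite{Adler,BBKS}, here in four dimensions. The Hessian of $v$ equals $-Cv/\sigma^2$ plus a remainder of order $\sigma\omega^2$ that is independent of $v$. The gradient is independent of both. A minimum at $v=-\nu\sigma-d$ thus has the form (\ref{trough}), with
\begin{equation}
A=\nu\sigma\omega^2
\end{equation}
and relative corrections of order $1/\nu$.

The number of such minima per unit four-volume is the product of three factors. These are the probability density of a vanishing gradient, the Hessian determinant, and the probability that $v<-\nu\sigma$:
\begin{equation}
{\cal N}=\frac{1}{(2\pi)^2\sqrt{\det C}}\cdot\frac{\nu^4\det C}{\sigma^4}\cdot\frac{e^{-\nu^2/2}}{\sqrt{2\pi}\,\nu}
=\frac{\omega^4\nu^3e^{-\nu^2/2}}{3^{3/2}(2\pi)^{5/2}} .
\end{equation}
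Replacing $\nu$ by $\nu+d/\sigma$ shows that the depth is exponentially distributed, with $\langle d^j\rangle=\Gamma(j+1)(\sigma/\nu)^j$. It follows that $\ell\sim1/\nu\omega$ and ${\cal N}\ell^4\ll1$, so the events are indeed isolated. Equations (\ref{Q}) and (\ref{E}) give
\begin{equation}
\langle Q\rangle=\frac{18\pi\langle d^2\rangle}{A}=\frac{36\pi\sigma}{\nu^3\omega^2},\qquad
\frac{\langle E\rangle}{\langle Q\rangle}=\frac{4\sqrt{2A}}{5}\,\frac{\langle d^{5/2}\rangle}{\langle d^2\rangle}=\frac{3\sqrt{2\pi}}{4}\,s .
\label{ratio}
\end{equation}

The balance (\ref{sum}) now reads ${\cal N}\langle Q\rangle=F$. It fixes the distance from the wall:
\begin{equation}
e^{\nu^2/2}=\frac{\sqrt3}{\pi\sqrt{2\pi}}\,\frac{\sigma\omega^2}{F}.
\label{nu}
\end{equation}
Both $\sigma\omega^2$ and $F$ scale as $a^{-3}$, so $\nu$ is constant under free redshifting. For large $\nu$, Eq.~(\ref{nu}) implies $F\ll A$. It also shows that the induced squared mass, $-\partial\langle J\rangle/\partial\bar u=\nu F/\sigma$, is negligible compared with $\omega^2$.

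By (\ref{work}), the original waves lose energy at the rate ${\cal N}\langle E\rangle=F\langle E\rangle/\langle Q\rangle$ per unit volume. The exponentially small factor has dropped out, because the bounces must balance $F$ however rare they are. The energy density of the waves is $s^2$, and so
\begin{equation}
\dot s+2Hs=-\frac{3\sqrt{2\pi}}{8}\,F .
\label{friction}
\end{equation}
This is our second result. It has the form of dry friction: the deceleration is proportional to the force that presses the field on the wall, and it does not depend on the velocity. Neither $\omega$ nor any parameter of $f(R)$ appears. The effect is absent for a classical homogeneous field, which rebounds without radiating.

Let $\Omega_{sgw}(a)=a^4s^2/2H_0^2$ be the density that the surviving waves would have today. Then
\begin{equation}
\frac{d\sqrt{\Omega_{sgw}}}{d\eta}=-\frac{3\sqrt\pi}{8}\,\Omega_mH_0 .
\end{equation}
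Since $H_0\,d\eta=da/\sqrt{\Omega_r+\Omega_ma}$, the fractional loss of amplitude between $a_i$ and $a$ is
\begin{equation}
\tau=\frac{3\sqrt\pi}{4}\,\frac{\sqrt{\Omega_r+\Omega_ma}-\sqrt{\Omega_r+\Omega_ma_i}}{\sqrt{\Omega_{sgw}(a_i)}} .
\label{tau}
\end{equation}

The lost energy leaves the original band. Since ${\cal S}\geq0$, its Fourier transform is bounded by $Q$, and a pulse carries at most $Q^2\omega_1^3/12\pi^2$ below the frequency $\omega_1$. After averaging over $d$, this is a fraction less than $3.1\,(\omega_1/\nu\omega)^3$ of the radiated energy. Most of the energy therefore goes to frequencies of order $\nu\omega$ or higher.

The accumulated pulses have a variance of order $\tau s^2\ell^2\sim\tau d^2$, so they do not disturb later bounces while $\tau\ll1$. This is the range of validity of (\ref{friction}), and it is enough to test free propagation. If a background stayed close to its freely redshifted form, Eq.~(\ref{tau}) would apply and would have to give $\tau\ll1$. A value $\tau\geq1$ contradicts that hypothesis.

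\section{The relic background constrained by PPN parameters}

The Cassini measurement \cite{Cassini} limits the PPN parameter $\gamma$ at the level $|\gamma-1|<2.3\times10^{-5}$. Hu and Sawicki \cite{HS} showed that this bounds the equilibrium field at the Galactic density $\rho_g=10^{-24}\,{\rm g\,cm^{-3}}$:
\begin{equation}
u(R=\kappa\rho_g)<2.3\times10^{-5}\,\frac{GM_\odot}{r_\odot}=4.9\times10^{-11}.
\end{equation}
Tests of the equivalence principle are more restrictive \cite{CT} and would only strengthen what follows. We take $h_{100}^2\Omega_m=0.143$ and $h_{100}^2\Omega_r=4.18\times10^{-5}$. The cosmic density equals $\rho_g$ at $1+z=72$. At earlier times Eq.~(\ref{power}) gives
\begin{equation}
u_*<4.9\times10^{-11}\left(\frac{72}{1+z}\right)^9
\label{cassini}
\end{equation}
for every choice of $\lambda$, $R_c$ and $n,p\geq1$ that passes the test.

For the uncorrected models we evaluate (\ref{first}) at $1+z=10^4$, where $u_*<2.6\times10^{-30}$. Any regular background present at that time obeys
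\begin{equation}
h_{100}^2\Omega_{sgw}<1.4\times10^{-34}K+1.5\times10^{-30}K^2\left(\frac{f_0}{1\,{\rm Hz}}\right)^2,
\label{main}
\end{equation}
with $K$ and $f_0$ evaluated at the same epoch. For $K\leq1$ the strain is bounded as follows:
\begin{itemize}
\item ground-based interferometers, $f_0=100$~Hz: $\Phi_c<2\times10^{-33}$, against $2\times10^{-26}$ in \cite{DC};
\item LISA, $f_0=1$~mHz: $\Phi_c<2\times10^{-32}$, against $2\times10^{-21}$ in \cite{DC};
\item pulsar timing, $f_0=1\,{\rm yr}^{-1}$: $\Phi_c<5\times10^{-28}$, against the observed strain $2.4\times10^{-15}$ \cite{NG}.
\end{itemize}
The flat inflationary spectrum is included. Its variance is dominated by long waves, so its $f_0$ lies below 1~mHz. To reach the level (\ref{old}) it would need $K>10^{12}$, whereas amplified vacuum fluctuations are Gaussian and have $K\simeq0.4$.

For the corrected models we consider a peaked Gaussian background present at $1+z=10^6$, with $10^{-8}\,{\rm Hz}\leq f_0\leq100$~Hz. Equation (\ref{nu}) becomes
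\begin{equation}
e^{\nu^2/2}=3.3\times10^{30}\,\Phi_c\left(\frac{f_0}{1\,{\rm mHz}}\right)^2 .
\end{equation}
The strain in (\ref{old}) gives $\nu=6.7$. We use the expansion only for $\nu\geq5$, that is, for
\begin{equation}
\Phi_c\geq8\times10^{-26}\left(\frac{1\,{\rm mHz}}{f_0}\right)^2 .
\label{floor}
\end{equation}
In this range $\ell^{-1}\sim\nu\omega<10^{-5}$~eV, so $M\ell\gg1$. The thickness $\epsilon$ is at most $10^6$ times the right-hand side of (\ref{cassini}). Two cases cover all the amplitudes allowed by the radiation content of the Universe.
\begin{itemize}
\item If $h_{100}^2\Omega_{sgw}\leq1.7\times10^{-8}$, we stop at $1+z=10^5$. Up to that time $\epsilon<2.6\times10^{-33}$ and $\sigma/\nu>9\times10^{-32}$, so (\ref{rigid}) holds. Equation (\ref{tau}) gives $\tau=(1.7\times10^{-8}/h_{100}^2\Omega_{sgw})^{1/2}\geq1$.
\item If $1.7\times10^{-8}<h_{100}^2\Omega_{sgw}\leq1.7\times10^{-6}$, we stop at $1+z=10^4$. Now $\epsilon<2.6\times10^{-24}$ and $\sigma/\nu>10^{-21}$, so (\ref{rigid}) holds again. We find $\tau=(1.8\times10^{-6}/h_{100}^2\Omega_{sgw})^{1/2}>1$.
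\end{itemize}
Hence none of the backgrounds in the range (\ref{floor}) propagates freely to us. At the density in (\ref{old}), the first case already gives $\tau\simeq90$. A peaked relic that keeps its primordial spectrum must have $\Phi_c\lesssim8\times10^{-26}$ at 1~mHz, or $h_{100}^2\Omega_{sgw}\lesssim4\times10^{-21}$. At $1\,{\rm yr}^{-1}$ it must have $\Phi_c\lesssim8\times10^{-17}$, which is thirty times below the pulsar timing signal. These values mark the end of our expansion, and weaker backgrounds may be damped as well.

\section{Conclusions}

We have studied the relic scalar background of the Hu--Sawicki and Starobinsky models with the nonlinear trace equation. Solar System tests force the scalar field to lie extremely close to $f'=1$ at high density, and this strongly restricts the waves that the early Universe can carry.

For the uncorrected models, the comparison made in \cite{DC} for three parameter sets is replaced by the inequality (\ref{main}). It holds for any spectrum and for all parameters with $n,p\geq1$ that pass the Cassini test. For $K$ of order one it lowers the allowed density in the LISA band by 22 orders of magnitude, and it rules out the detection suggested there.

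An $R^2$ term removes the singularity, but it does not restore free propagation. The bounce (\ref{bounce}) leads to the friction law (\ref{friction}), which depends only on the matter density. Its derivation uses only the conditions (\ref{rigid}), so it applies also to other chameleon fields with a steep wall.

The two results do not have the same status. The first needs no expansion in the wave amplitude relative to $u_*$, but it contains the shape factor $K$. The second is a leading-order calculation in $1/\nu$ for peaked Gaussian spectra, and it describes the onset of the damping. We expect the scattered waves to bounce in turn and to move to still higher frequencies, but we have not derived this. In the corrected models we therefore exclude the survival of a peaked primordial spectrum, and we leave open both broad spectra and the final form of the reprocessed radiation. Neither result constrains tensor modes, or scalar waves emitted by astrophysical sources at late times.

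\begin{thebibliography}{99}
\bibitem{DC} M. De Laurentis and S. Capozziello, \emph{Stochastic Background of Relic Scalar Gravitational Waves tuned by Extended Gravity}, arXiv preprint (June 2009).
\bibitem{CCD} S. Capozziello, C. Corda and M. De Laurentis, Mod. Phys. Lett. A 22 (2007) 2647.
\bibitem{CDNO} S. Capozziello, M. De Laurentis, S. Nojiri and S. D. Odintsov, Gen. Rel. Grav. 41 (2009) 2313.
\bibitem{HS} W. Hu and I. Sawicki, Phys. Rev. D 76 (2007) 064004, arXiv:0705.1158.
\bibitem{Star} A. A. Starobinsky, JETP Lett. 86 (2007) 157, arXiv:0706.2041.
\bibitem{YLG} L. Yang, C.-C. Lee and C.-Q. Geng, JCAP 08 (2011) 029, arXiv:1106.5582.
\bibitem{LLM} J. \O. Lindroos, C. Llinares and D. F. Mota, Phys. Rev. D 93 (2016) 044050, arXiv:1512.00615.
\bibitem{IS} H. Y. S. Ip and F. Schmidt, arXiv:1801.07453.
\bibitem{KNIC} T. Katsuragawa, T. Nakamura, T. Ikeda and S. Capozziello, Phys. Rev. D 99 (2019) 124050, arXiv:1902.02494.
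\bibitem{LVK} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2608.23477.
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A6. We use $\Delta N_{\rm eff}<0.3$.
\bibitem{Frolov} A. V. Frolov, Phys. Rev. Lett. 101 (2008) 061103, arXiv:0803.2500.
\bibitem{AB} S. A. Appleby and R. A. Battye, arXiv:0803.1081.
\bibitem{ABS} S. A. Appleby, R. A. Battye and A. A. Starobinsky, JCAP 06 (2010) 005, arXiv:0909.1737.
\bibitem{EBBH} A. L. Erickcek, N. Barnaby, C. Burrage and Z. Huang, arXiv:1304.0009 and arXiv:1310.5149.
\bibitem{Sch} M. Schatzman, J. Math. Anal. Appl. 73 (1980) 138.
\bibitem{BS} A. Bamberger and M. Schatzman, SIAM J. Math. Anal. 14 (1983) 560.
\bibitem{BC} S. G. Bobkov and G. P. Chistyakov, J. Theor. Probab. 28 (2015) 976.
\bibitem{Adler} R. J. Adler, \emph{The Geometry of Random Fields}, Wiley (1981).
\bibitem{BBKS} J. M. Bardeen, J. R. Bond, N. Kaiser and A. S. Szalay, Astrophys. J. 304 (1986) 15.
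\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature 425 (2003) 374.
\bibitem{CT} S. Capozziello and S. Tsujikawa, Phys. Rev. D 77 (2008) 107501, arXiv:0712.2268.
\bibitem{NG} G. Agazie et al. (NANOGrav), Astrophys. J. Lett. 951 (2023) L8.
\end{thebibliography}

\end{document}
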